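\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FDP}{\textnormal{FDP}}
\newcommand{\FDR}{\textnormal{FDR}}
\newcommand{\MP}{\textnormal{MP}}
\newcommand{\MR}{\textnormal{MR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\Dcal}{\mathcal{D}}

\title{The Price of Derandomizing False Discovery Rate Control:\\
A Minimax Trade-off Between Level and Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
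Many procedures that control the false discovery rate (FDR) return a list of discoveries that depends on a random seed. We determine how much power must be given up to remove this dependence. Suppose a randomized procedure has FDR at most $\alpha$ and misses an expected fraction at most $\delta$ of the signals, and that its runs are to be merged into one list with FDR at most $\beta=c\alpha$. We prove that the e-Benjamini--Hochberg rule misses an expected fraction $p$ satisfying
\[
p\,\varphi(c-1-\beta/p)\le c\delta,\qquad \varphi(\tau)=e^{-\tau_+}-1+\tau_+ .
\]
This holds in finite samples and without distributional assumptions. The bound is sharp for this rule, and no deterministic rule that relies only on the FDR guarantee can beat the bound obtained by replacing $\beta$ with $-\log(1-\beta)$. Thus derandomizing at an unchanged level can destroy all power. At small levels, allowing the FDR to grow by a factor $c>1$ multiplies the minimax miss rate by exactly $c/(c-2+e^{1-c})$, until it reaches one. The lower bound extends to rules that are only approximately reproducible, and the upper bound yields an oracle inequality for derandomized knockoffs.
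\end{abstract}

\tableofcontents

\section{Introduction}

Several widely used methods for controlling the false discovery rate \citep[FDR;][]{bh} are randomized. Model-X knockoffs draw synthetic covariates \citep{candes}, while data splitting \citep{dai} and split conformal novelty detection \citep{bashari} partition the sample at random. Two analysts with the same data and the same method may therefore report different discoveries. The natural remedy is to run the method many times and merge the resulting lists.

For the familywise error rate (FWER) and related criteria, merging can be done by a vote \citep{mmb,rwc}. Keeping the hypotheses rejected in at least half of the runs at most doubles the FWER. It also at most doubles the expected fraction of signals missed. The cost of reproducibility is thus known before any model is specified.

Voting does not work for the FDR, because a sublist of a valid list can consist entirely of false discoveries \citep{finner}. A valid substitute was found by \citet{renbarber}, who convert each run of the knockoff filter into e-values, average them, and apply the e-Benjamini--Hochberg (eBH) procedure of \citet{ebh}. The same recipe applies to every FDR controlling procedure \citep{banerjee,iwr}.

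This settles validity but leaves power open. The merged list can be empty when every individual list is long and correct. \citet{renbarber} observed a loss of power for weak signals, and suggested running the filter at half the target level. Existing power results for merged lists are asymptotic or involve additional conditions on the lists or the signals (Appendix~\ref{sec:related}). We know of no general bound on the loss under eBH, and of no result that says whether a better merging rule could avoid it.

In this paper we answer both questions. Let $\alpha$ be the level of each run and $\beta$ the level of the merged list. We compute the worst-case power of the eBH rule exactly, as a function of $\alpha$, $\beta$ and the power of a single run. We then show that no deterministic rule at level $\beta$ has a better worst case than eBH has at level $-\log(1-\beta)$. For $\beta=0.1$, this second level is about $0.105$.

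One consequence is a threshold phenomenon, shown in Table~\ref{tab:threshold}. Suppose each run is made at level $0.05$ and the target is $0.1$. If a single run has power above $0.847$, the eBH rule is guaranteed positive power. If a single run has power $0.824$, no rule is.

\begin{table}[ht]
\centering
\caption{Power that a single run needs for positive power to be guaranteed after merging, at target level $\beta=0.1$ and for arbitrarily many hypotheses. Entries come from Corollary~\ref{cor:threshold} and are rounded outward.}
\label{tab:threshold}
\begin{tabular}{lccccc}
\toprule
Level $\alpha$ of each run & 0.1 & 0.08 & 0.05 & 0.025 & 0.01\\
\midrule
No rule has a guarantee at or below & 1 & 0.984 & 0.824 & 0.488 & 0.199\\
The eBH rule has a guarantee above & -- & 0.992 & 0.847 & 0.512 & 0.210\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:contributions} lists our results and Section~\ref{sec:definitions} sets up the problem. Section~\ref{sec:valid} characterizes the valid merging rules. Section~\ref{sec:price} contains the main theorem and its proof. We apply the upper bound to knockoffs in Section~\ref{sec:knockoffs}, and show in Section~\ref{sec:size} that the threshold falls when all runs return lists of the same size.

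\section{Contributions}\label{sec:contributions}

\begin{enumerate}
\item We characterize all rules that turn FDR control at level $\alpha$ into FDR control at level $\beta$ (Theorem~\ref{thm:valid}). On every input, all but a fraction $\beta$ of the output of any such deterministic rule is also found by eBH at level $\beta/(1-\beta)$ (Theorem~\ref{thm:largest}).
\item We bound the fraction of signals missed by the eBH rule in terms of the average errors of the individual runs (Theorem~\ref{thm:upper}). The bound holds for every data realization and every number of runs.
\item We prove a lower bound for all valid rules, including randomized rules whose output varies little (Theorem~\ref{thm:lower}). The two bounds have the same form and differ only in that $\beta$ is replaced by $-\log(1-\beta)$ (Theorem~\ref{thm:main}). They coincide in the limit of small levels (Corollary~\ref{cor:small}).
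\item We show that derandomized knockoffs inherit the miss rate of the knockoff filter up to an explicit factor and a term inversely proportional to the number of signals (Corollary~\ref{cor:knockoffs}).
\item We find the corresponding threshold for lists of a common size. It decays exponentially in $\beta/\alpha$, whereas the general threshold decays like $2\alpha/\beta$ (Proposition~\ref{prop:size}).
\end{enumerate}

\section{Randomized procedures and merging rules}\label{sec:definitions}

We write $[m]=\{1,\dots,m\}$, $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$ and $a_+=a\vee0$. There are $m$ hypotheses. The true nulls are indexed by $N\subseteq[m]$ and the signals by $T=[m]\setminus N$, and $s=|T|$. A \emph{list} is a set $R\subseteq[m]$. Its false discovery proportion and its missed proportion are
\[
\FDP_N(R)=\frac{|R\cap N|}{|R|\vee1},\qquad \MP_T(R)=\frac{|T\setminus R|}{s\vee1}.
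\]
Let $\Dcal_m$ be the set of probability distributions on lists. For $\Pi\in\Dcal_m$ and a function $g$ of a list, we write $\Pi[g]=\sum_R\Pi(R)g(R)$.

Given the data, a randomized procedure draws its list from some element of $\Dcal_m$. This element depends on the data, so it is itself random, and we denote it by $\bPi$.

\begin{definition}[Instance]
An \emph{instance} consists of a null set $N$ and a random element $\bPi$ of $\Dcal_m$. Its FDR and its \emph{miss rate} are
\[
\FDR(\bPi)=\E\,\bPi[\FDP_N],\qquad \MR(\bPi)=\E\,\bPi[\MP_T].
\]
Its \emph{power} is $1-\MR(\bPi)$.
\end{definition}

These are the usual error rates of a single run, averaged over the data and the seed. The definition also covers finitely many runs. In that case $\bPi$ is the empirical distribution of the $K$ lists, which has the same FDR and miss rate as one run. The lists may even come from $K$ different, arbitrarily dependent methods, in which case the two rates are averages over the methods.

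\begin{definition}[Merging rule]\label{def:rule}
A \emph{merging rule} is a measurable map $\Gamma\colon\Dcal_m\to\Dcal_m$. It is \emph{deterministic} if $\Gamma(\Pi)$ is always concentrated on a single list, which we denote by $A(\Pi)$. It is \emph{$(\alpha,\beta)$-valid} if $\FDR(\Gamma(\bPi))\le\beta$ for every instance with $\FDR(\bPi)\le\alpha$.
\end{definition}

A valid rule can be applied to any procedure with FDR at most $\alpha$, without knowing how that procedure works. Throughout, $0<\alpha\le\beta<1$, ``valid'' means $(\alpha,\beta)$-valid, and
\[
c=\frac{\beta}{\alpha},\qquad \bar c=\frac{-\log(1-\beta)}{\alpha}.
\]
Note that $c<\bar c<c/(1-\beta)$. The identity map is valid and loses no power, but it removes no randomness. Our object of study is the best guarantee available from a deterministic rule.

\begin{definition}[Price of derandomization]
For $\delta\in[0,1]$, let
\[
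\Psi_m(\alpha,\beta,\delta)=\inf_A\ \sup\ \MR(A(\bPi)).
\]
The infimum is over valid deterministic rules, and the supremum is over instances with $\FDR(\bPi)\le\alpha$ and $\MR(\bPi)\le\delta$.
\end{definition}

We will work with the inclusion rates of \citet{dai}, which we call \emph{weights}:
\[
w_i=w_i(\Pi)=\sum_{R\ni i}\frac{\Pi(R)}{|R|},\qquad w(S)=\sum_{i\in S}w_i=\Pi[\FDP_S].
\]

\section{Which merging rules are valid?}\label{sec:valid}

By the e-Closure Principle of \citet{xu}, a procedure controls the FDR at level $\beta$ exactly when, for each candidate null set $S$, its $\FDP_S$ is bounded by $\beta$ times an e-value for $S$. A merging rule knows only one thing about $S$, namely that $w(S)/\alpha$ is an e-value if $S=N$. Its own e-values can therefore be taken affine in $w(S)$, as in the theory of e-merging functions \citep{vovkwang,wang}. We give a direct proof that also covers randomized rules.

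\begin{theorem}[Valid merging rules]\label{thm:valid}
A rule $\Gamma$ is valid if and only if for every nonempty $S\subseteq[m]$ there is $b_S\in[0,c]$ such that
\begin{equation}\label{eq:affine}
\Gamma(\Pi)[\FDP_S]\le\beta+b_S\,(w(S)-\alpha)\qquad\text{for all }\Pi\in\Dcal_m.
\end{equation}
In particular, every valid rule satisfies
\begin{equation}\label{eq:necessary}
\Gamma(\Pi)[\FDP_S]\le\beta\vee c\,w(S)\qquad\text{for all }\Pi\text{ and }S.
\end{equation}
\end{theorem}

\begin{proof}
Taking expectations in \eqref{eq:affine} with $S=N$ proves sufficiency. For necessity, fix $S$ and put $h(\Pi)=\Gamma(\Pi)[\FDP_S]$. Instances with $N=S$ and constant $\bPi$ show that $h(\Pi)\le\beta$ whenever $w(S)\le\alpha$.

Now let $\Pi_0$ and $\Pi_1$ give $S$ total weights $u_0<\alpha<u_1$. Let $\bPi$ equal $\Pi_1$ with probability $(\alpha-u_0)/(u_1-u_0)$ and $\Pi_0$ otherwise. With $N=S$, this instance has FDR equal to $\alpha$, so validity gives
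\begin{equation}\label{eq:slopes}
\frac{h(\Pi_1)-\beta}{u_1-\alpha}\le\frac{\beta-h(\Pi_0)}{\alpha-u_0}.
\end{equation}
Let $b_S$ be the positive part of the supremum of the left side over $\Pi_1$. The right side is nonnegative, so it is at least $b_S$ for every $\Pi_0$. Hence \eqref{eq:affine} holds in each of the cases $w(S)>\alpha$, $w(S)=\alpha$ and $w(S)<\alpha$. Taking $\Pi_0$ concentrated on the empty list in \eqref{eq:slopes} gives $b_S\le c$. Finally, the right side of \eqref{eq:affine} is affine in $b_S$, with values $\beta$ at $b_S=0$ and $c\,w(S)$ at $b_S=c$. This gives \eqref{eq:necessary}.
\end{proof}

\begin{example}[Majority vote is not valid]
Let $\Pi$ be uniform on three lists $\{1\}\cup B_k$, where $B_1,B_2,B_3$ are disjoint subsets of $[m]\setminus\{1\}$ of size at least $1/\alpha$. Then $w_1<\alpha$. Majority vote returns $\{1\}$, which violates \eqref{eq:necessary} for $S=\{1\}$.
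\end{example}

\subsection{The eBH rule is nearly the largest valid rule}

Following \citet{br}, call a list $B$ \emph{$c$-self-consistent} if $w_i\ge1/(c|B|)$ for all $i\in B$. A union of such lists is again $c$-self-consistent, so there is a largest one, which we denote by $A_c=A_c(\Pi)$. It is the output of eBH at level $\beta$ applied to the values $mw_i/\alpha$, and we call it the \emph{eBH rule} \citep{renbarber,banerjee,iwr}. It is computed by sorting the weights. It is valid because $\FDP_S(A_c)\le c\,w(S)$ for every $S$.

This rule corresponds to $b_S=c$ in \eqref{eq:affine}. Other slopes give other rules, but they cannot find much more.

\begin{theorem}\label{thm:largest}
For every valid deterministic rule $A$ and every $\Pi\in\Dcal_m$,
\[
\bigl|A(\Pi)\setminus A_{c/(1-\beta)}(\Pi)\bigr|\le\beta\,|A(\Pi)|.
\]
\end{theorem}

\begin{proof}
Suppose $A=A(\Pi)$ is nonempty, and let $S=\{i\in A\colon w_i<1/(c|A|)\}$. If $S$ is nonempty, then $c\,w(S)<|S|/|A|=\FDP_S(A)$. So \eqref{eq:necessary} forces $|S|\le\beta|A|$. The list $B=A\setminus S$ thus has size at least $(1-\beta)|A|$. Each of its elements has weight at least $1/(c|A|)\ge(1-\beta)/(c|B|)$, so $B\subseteq A_{c/(1-\beta)}$.
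\end{proof}

\section{The price of derandomization}\label{sec:price}

Define $\varphi(\tau)=e^{-\tau}-1+\tau$ for $\tau\ge0$ and $\varphi(\tau)=0$ for $\tau<0$. This function is convex and nondecreasing. For $b\ge1$, let
\begin{equation}\label{eq:pb}
p_b(\alpha,\delta)=\max\bigl\{p\in(0,1]\colon p\,\varphi(b-1-b\alpha/p)\le b\delta\bigr\}.
\end{equation}
The left side of the constraint is continuous in $p$, vanishes for small $p$, and is strictly increasing where it is positive. The constraint therefore holds exactly for $p\le p_b(\alpha,\delta)$. Our main result is the following.

\begin{theorem}[The price of derandomization]\label{thm:main}
For all $0<\alpha\le\beta<1$ and $\delta\in[0,1]$,
\[
p_{\bar c}(\alpha,\delta)\ \le\ \liminf_{m\to\infty}\Psi_m(\alpha,\beta,\delta)\ \le\ \sup_m\Psi_m(\alpha,\beta,\delta)\ \le\ p_c(\alpha,\delta).
\]
Moreover, $p_c(\alpha,\delta)$ equals the supremum of $\MR(A_c(\bPi))$ over all $m$ and all instances with $\FDR(\bPi)\le\alpha$ and $\MR(\bPi)\le\delta$.
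\end{theorem}

We prove the upper bound in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:consequences} gives explicit special cases.

\subsection{A power guarantee for the eBH rule}\label{sec:upper}

Signals can escape $A_c$ only if their ordered weights fall below the curve $j\mapsto1/(cj)$. On the other hand, a run that finds most of the signals, and little else, must place weight on signals far down this ordering. The next theorem weighs these two facts against each other. We include an auxiliary function $f$ because the application to knockoffs needs it.

\begin{theorem}\label{thm:upper}
Let $\Pi\in\Dcal_m$ and $s\ge1$. Let $f$ be any function from lists to $[0,1]$, and put $z(R)=(|R\cap N|-f(R)|R|)_+$. Then
\begin{equation}\label{eq:general}
\MP_T(A_c)\;\varphi\bigl(c-1-c\,\Pi[f]\bigr)\le c\,\Pi\bigl[\MP_T+z/s\bigr].
\end{equation}
In particular, the choice $f=\FDP_N$ gives
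\begin{equation}\label{eq:pointwise}
\MP_T(A_c)\;\varphi\bigl(c-1-c\,\Pi[\FDP_N]\bigr)\le c\,\Pi[\MP_T].
\end{equation}
\end{theorem}

\begin{proof}
Relabel the hypotheses so that $T=[s]$ and $w_1\ge\dots\ge w_s$. Let $r$ be the largest $j\in[s]$ with $w_j\ge1/(cj)$, or zero if there is none, and put $x=r/s$. The list $[r]$ is $c$-self-consistent, so $\MP_T(A_c)\le1-x$. Put $\tau=c-1-c\,\Pi[f]$ and $D=\Pi[\MP_T+z/s]$. It suffices to show that $(1-x)\varphi(\tau)\le cD$, and we may assume $x<1$ and $\tau>0$.

By the maximality of $r$,
\begin{equation}\label{eq:hyperbola}
s\,w_{\lceil su\rceil}\le\frac1{cu}\qquad\text{for }x<u\le1.
\end{equation}
For a list $R$, let $U_R=\{u\in(0,1]\colon\lceil su\rceil\in R\}$. This set has Lebesgue measure $y(R)=1-\MP_T(R)$. Fix $v>0$ with $x\le v<1$, and let $k(u)=(2u-v)\ind\{u>v\}$. Since $k$ is nondecreasing,
\[
\int_{U_R}k(u)\,du\ge\int_0^{y(R)}k(u)\,du=y(R)\,(y(R)-v)_+.
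\]
For nonempty $R$ we have $s\,y(R)/|R|=1-\FDP_N(R)$. We multiply the last display by $s\,\Pi(R)/|R|$, sum over nonempty $R$, and use \eqref{eq:hyperbola}. This gives
\begin{equation}\label{eq:dual}
\Pi\bigl[(1-\FDP_N)(y-v)_+\bigr]\le\int_v^1(2u-v)\,s\,w_{\lceil su\rceil}\,du\le\frac{2(1-v)-v\log(1/v)}{c}.
\end{equation}
For nonempty $R$ we also have $\FDP_N(R)\le f(R)+z(R)/|R|$ and $y(R)/|R|\le1/s$. Hence
\[
(1-\FDP_N)(y-v)_+\ge(1-f)(y-v)_+-z/s\ge y-v-(1-v)f-z/s,
\]
and the same inequalities hold for the empty list, where $y=z=0$. Substituting into \eqref{eq:dual} and rearranging, we obtain
\begin{equation}\label{eq:ell}
cD\ge(1-v)\,\ell(v),\qquad\text{where }\ell(v)=\tau-1+\frac{v\log(1/v)}{1-v}.
\end{equation}

The function $\ell$ is increasing on $(0,1)$, because $\ell'(v)=(\log(1/v)-1+v)/(1-v)^2>0$. At $v_0=e^{-\tau}$ we have $(1-v_0)\ell(v_0)=\varphi(\tau)$. If $x\le v_0$, take $v=v_0$ in \eqref{eq:ell} to get $cD\ge\varphi(\tau)\ge(1-x)\varphi(\tau)$. If $x>v_0$, take $v=x$ to get $cD\ge(1-x)\ell(v_0)\ge(1-x)\varphi(\tau)$.
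\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Consider an instance with $\FDR(\bPi)\le\alpha$ and $\MR(\bPi)\le\delta$. Let $\mathbf M=\MP_T(A_c(\bPi))$, $\mathbf F=\bPi[\FDP_N]$ and $p=\E\,\mathbf M$. We may assume $p>0$, which implies $s\ge1$. Take expectations in \eqref{eq:pointwise}, and apply Jensen's inequality under the probability measure with density $\mathbf M/p$:
\[
c\delta\ge\E\bigl[\mathbf M\,\varphi(c-1-c\mathbf F)\bigr]\ge p\,\varphi\bigl(c-1-c\,\E[\mathbf M\mathbf F]/p\bigr)\ge p\,\varphi(c-1-c\alpha/p).
\]
The last step uses $\mathbf M\le1$ and $\E\,\mathbf F\le\alpha$. Hence $p\le p_c(\alpha,\delta)$.
\end{proof}

\subsection{A lower bound for all rules}\label{sec:lower}

In practice a procedure is run finitely often, and some randomness survives the merge. We therefore prove the lower bound for randomized rules, with a term that measures the remaining variability. For lists $A$ and $B$, let
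\[
d(A,B)=1-\frac{|A\cap B|}{|A|\vee|B|},\qquad d(\emptyset,\emptyset)=0.
\]
The \emph{instability} $\iota(\Lambda)$ of $\Lambda\in\Dcal_m$ is the expected value of $d$ between two independent draws from $\Lambda$. The output of a deterministic rule has instability zero. For $0<\eta<1-\beta$ and $\beta+\eta\le t<1$, define
\[
c_{\eta,t}=c\cdot\frac{-\log(1-t)}{t-\eta}.
\]
As $\eta\downarrow0$, the constant $c_{\eta,\beta+\eta}$ tends to $\bar c$.

\begin{theorem}\label{thm:lower}
Fix $\eta$ and $t$ as above, and let $0<p<p_{c_{\eta,t}}(\alpha,\delta)$. For all sufficiently large $m$ there is an instance with $\FDR(\bPi)\le\alpha$ and $\MR(\bPi)\le\delta$ on which every valid rule $\Gamma$ satisfies
\[
\MR(\Gamma(\bPi))+\frac1\eta\,\E\,\iota(\Gamma(\bPi))\ge p.
\]
\end{theorem}

The proof has two parts. We first show that a valid and stable rule must stay silent when the weights are spread over many scales. We then construct a powerful procedure with such weights.

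\begin{lemma}\label{lem:silent}
Let $b>c_{\eta,t}$. There is $\varepsilon>0$, not depending on $m$, with the following property. If the weights of $\Pi\in\Dcal_m$ satisfy
\begin{equation}\label{eq:spread}
w_i\le\varepsilon\quad(i\ge1),\qquad w_i\le\frac1{b(i-1)}\quad(i\ge2),
\end{equation}
then for every valid rule $\Gamma$, the probability that a draw from $\Gamma(\Pi)$ is nonempty is at most $\iota(\Gamma(\Pi))/\eta$.
\end{lemma}

\begin{proof}
Since $b>c_{\eta,t}$, we can choose $\varepsilon>0$ with
\begin{equation}\label{eq:eps}
c\,\Bigl(2\varepsilon+\frac{-\log(1-t)}{b}\Bigr)\le t-\eta.
\end{equation}
Let $\Lambda=\Gamma(\Pi)$. The claim is trivial if $\iota(\Lambda)>\eta$, so assume $\iota(\Lambda)\le\eta$. By averaging, some list $B$ satisfies $\Lambda[d(\cdot,B)]\le\iota(\Lambda)$. If $B$ is empty, then $\Lambda[d(\cdot,B)]$ is the probability of a nonempty draw, and the claim follows because $\eta<1$.

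Suppose instead that $r=|B|\ge1$. Let $S$ consist of the $\lfloor tr\rfloor+1$ largest indices in $B$. For every list $A$,
\[
\FDP_S(A)\ge\frac{|A\cap B|-(r-|S|)}{|A|\vee r}\ge\frac{|S|}{r}-d(A,B).
\]
Since $|S|>tr$, it follows that $\Lambda[\FDP_S]>t-\eta\ge\beta$.

Next, $S$ consists of the $j$th smallest elements of $B$ for $j_0\le j\le r$, where $j_0=r-\lfloor tr\rfloor\ge(1-t)r$. The $j$th smallest element of $B$ is at least $j$. We bound the first two weights by $\varepsilon$ and the others by the second part of \eqref{eq:spread}:
\[
w(S)\le2\varepsilon+\sum_{j=j_0+2}^{r}\frac1{b(j-1)}\le2\varepsilon+\frac{\log(r/j_0)}b\le2\varepsilon+\frac{-\log(1-t)}b.
\]
By \eqref{eq:eps}, $c\,w(S)\le t-\eta$. So $\Lambda[\FDP_S]>\beta\vee c\,w(S)$, which contradicts \eqref{eq:necessary}.
\end{proof}

\begin{lemma}\label{lem:instance}
Let $b'>b\ge1$, $\varepsilon>0$ and $0<p\le p_{b'}(\alpha,\delta)$. For all sufficiently large $m$ there are $\Pi^*\in\Dcal_m$ satisfying \eqref{eq:spread} and an instance with $\FDR(\bPi)\le\alpha$ and $\MR(\bPi)\le\delta$ in which $\bPi=\Pi^*$ with probability at least $p$.
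\end{lemma}

\begin{proof}
Put $q=1\wedge(\alpha/p)$ and $a=b'(1-q)$. Let $\mathbf U$ be uniform on $[0,1]$ and let
\[
\mathbf Y=1\wedge e^{1-a\mathbf U}.
\]
If $a\le1$, then $\mathbf Y=1$. If $a>1$, then $\mathbf Y$ has an atom of mass $1/a$ at $1$ and density $1/(ay)$ on $(e^{1-a},1)$. In both cases, direct integration gives
\begin{equation}\label{eq:Y}
(1-q)\,\E(1-\mathbf Y)=\frac{\varphi(a-1)}{b'},\qquad
(1-q)\,\E\frac{\ind\{\mathbf Y>u\}}{\mathbf Y}\le\frac1{b'u}\quad(u>0).
\end{equation}

Choose integers $L\ge2/(1/b-1/b')$ and $s\ge e^{b'}/\varepsilon$. Let $m\ge s2^L$ and $T=[s]$. Define $\Pi^*$ as the law of the following random list. With probability $1-q$ it is $[\lceil s\mathbf Y\rceil]$. With probability $q$ it is $[s2^{\mathbf J}]$, where $\mathbf J$ is uniform on $[L]$.

Each of these lists has at least $se^{-b'}$ elements, so every weight is at most $\varepsilon$. For $i\ge2$, the second part of \eqref{eq:Y} gives
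\[
w_i\le(1-q)\,\E\frac{\ind\{\mathbf Y>(i-1)/s\}}{s\mathbf Y}+\frac1L\sum_{j\colon s2^j\ge i}\frac1{s2^j}
\le\frac1{b'(i-1)}+\frac2{Li}\le\frac1{b(i-1)}.
\]
This proves \eqref{eq:spread}.

Let $\bPi$ equal $\Pi^*$ with probability $p$, and let it be concentrated on the list $T$ otherwise. Only the lists $[s2^{\mathbf J}]$ contain nulls, so $\FDR(\bPi)\le pq\le\alpha$. Only the lists $[\lceil s\mathbf Y\rceil]$ miss signals, so the first part of \eqref{eq:Y} gives
\[
\MR(\bPi)\le\frac{p\,\varphi(a-1)}{b'}=\frac{p\,\varphi(b'-1-b'\alpha/p)}{b'}\le\delta.
\]
The equality also holds when $\alpha>p$, since both sides are then zero.
\end{proof}

The lists in this construction are nested. All runs agree on the ranking of the hypotheses and differ only in where they stop.

To combine the lemmas we need a continuity property of \eqref{eq:pb}:
\begin{equation}\label{eq:continuity}
\text{if }p<p_b(\alpha,\delta),\text{ then }p<p_{b'}(\alpha,\delta)\text{ for all }b'>b\text{ sufficiently close to }b.
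\end{equation}
To see this, fix $p'$ strictly between $p$ and $p_b(\alpha,\delta)$. If $\delta>0$, the constraint in \eqref{eq:pb} is strict at $p'$. If $\delta=0$, then $b-1-b\alpha/p'<0$. In either case $p'$ still satisfies the constraint after a small change in $b$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By \eqref{eq:continuity} there are $b'>b>c_{\eta,t}$ with $p<p_{b'}(\alpha,\delta)$. Take $\varepsilon$ from Lemma~\ref{lem:silent} and the instance from Lemma~\ref{lem:instance}. An empty list misses every signal, so
\[
\MR(\Gamma(\bPi))\ge p\,\bigl(1-\iota(\Gamma(\Pi^*))/\eta\bigr)\ge p-\E\,\iota(\Gamma(\bPi))/\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $0<p<p_{\bar c}(\alpha,\delta)$. By \eqref{eq:continuity}, Theorem~\ref{thm:lower} applies with $t=\beta+\eta$ once $\eta$ is small enough. Deterministic rules have instability zero, so $\Psi_m(\alpha,\beta,\delta)\ge p$ for all large $m$.

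For the claim about $A_c$, let $0<p<p_c(\alpha,\delta)$ and choose $b'>b>c$ with $p<p_{b'}(\alpha,\delta)$. Apply Lemma~\ref{lem:instance} with $\varepsilon<(b-c)/(bc)$. A list of size $r\ge1$ contains an index $i\ge r$. If $r>b/(b-c)$, then $w_i\le1/(b(r-1))<1/(cr)$. Otherwise $w_i\le\varepsilon<1/(cr)$. Thus $A_c(\Pi^*)$ is empty, and $\MR(A_c(\bPi))\ge p$.
\end{proof}

\subsection{How large is the price?}\label{sec:consequences}

By \eqref{eq:pb}, $p_b(\alpha,\delta)<1$ exactly when the power $1-\delta$ exceeds
\[
\pi_b=1-\frac{\varphi(b-1-b\alpha)}b=
\begin{cases}
\alpha+\dfrac{2-e^{1-b(1-\alpha)}}{b}&\text{if }b(1-\alpha)>1,\\[1ex]
1&\text{otherwise.}
\end{cases}
\]

\begin{corollary}[Power threshold]\label{cor:threshold}
If $1-\delta>\pi_c$, the eBH rule has power bounded away from zero, uniformly over $m$ and over all instances with $\FDR(\bPi)\le\alpha$ and $\MR(\bPi)\le\delta$. If $1-\delta\le\pi_{\bar c}$, then $\Psi_m(\alpha,\beta,\delta)\to1$. In particular, $\Psi_m(\alpha,\alpha,0)\to1$.
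\end{corollary}

\begin{proof}
The first two claims follow from Theorem~\ref{thm:main}. When $\beta=\alpha$, the inequality $-(1-\alpha)\log(1-\alpha)\le\alpha$ gives $\bar c(1-\alpha)\le1$, so $\pi_{\bar c}=1$.
\end{proof}

So no deterministic rule preserves the level and guarantees any power, even if every run finds every signal. When the level may grow by a fixed factor, the two bounds in Theorem~\ref{thm:main} meet as the levels shrink.

\begin{corollary}[Exact constant at small levels]\label{cor:small}
Fix $c>1$ and $\delta\in(0,1]$. Then
\[
\lim_{\alpha\downarrow0}\ \sup_m\Psi_m(\alpha,c\alpha,\delta)=1\wedge\kappa(c)\delta,\qquad\text{where }\kappa(c)=\frac{c}{c-2+e^{1-c}}.
\]
\end{corollary}

\begin{proof}
As $\alpha\downarrow0$ we have $\bar c\to c$. For $b\in\{c,\bar c\}$ and each fixed $p$, the ratio $p\,\varphi(b-1-b\alpha/p)/b$ tends to $p/\kappa(c)$. Hence both bounds in Theorem~\ref{thm:main} tend to $1\wedge\kappa(c)\delta$.
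\end{proof}

\begin{remark}[Comparison with the FWER]
Let $c>1$ and keep the hypotheses that appear in at least a fraction $1/c$ of the runs. By Markov's inequality, this multiplies the FWER by at most $c$ and the miss rate by at most $c/(c-1)$. Derandomizing FDR control is strictly more expensive. At $c=2$ the factor is $\kappa(2)=2e\approx5.44$ instead of $2$. As $c\downarrow1$, it grows like $2/(c-1)^2$ instead of $1/(c-1)$.
\end{remark}

\section{An oracle inequality for derandomized knockoffs}\label{sec:knockoffs}

The bound $p_c(\alpha,\delta)$ does not vanish at $\delta=0$. The reason is that FDR control allows an event of probability of order $\alpha$ on which the lists are mostly false. For the knockoff filter, long lists are unlikely to be mostly false, and \eqref{eq:general} gives a stronger conclusion.

One run of the filter \citep{bc,candes} computes statistics $\mathbf W_1,\dots,\mathbf W_m$ with the \emph{sign-flip property}: given $|\mathbf W_1|,\dots,|\mathbf W_m|$, the signs of the nonzero null statistics are independent and uniform. The run returns $\mathbf R=\{i\colon\mathbf W_i\ge\mathbf t\}$. Here $\mathbf t$ is the smallest $t$ among the nonzero $|\mathbf W_i|$ for which
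\[
1+\#\{i\colon\mathbf W_i\le-t\}\le\alpha\,\#\{i\colon\mathbf W_i\ge t\},
\]
and $\mathbf t=\infty$ if there is none. The derandomized procedure of \citet{renbarber} averages the values
\[
\mathbf e_i=\frac{m\,\ind\{i\in\mathbf R\}}{1+\#\{j\colon\mathbf W_j\le-\mathbf t\}}
\]
over $K$ identically distributed runs and applies eBH at level $\beta$. They prove that its FDR is at most $\beta$.

\begin{corollary}\label{cor:knockoffs}
Suppose that $s\ge1$, that $c-1>2\beta$, and that a single run at level $\alpha$ has miss rate $\delta$. Then, for every $K$, the derandomized procedure has miss rate at most
\[
\frac{c}{\varphi(c-1-2\beta)}\Bigl(\delta+\frac2s\Bigr).
\]
\end{corollary}

The proof is in Appendix~\ref{sec:proofs}. For $\alpha=0.05$ and $\beta=0.1$, the leading factor is less than $8.1$. The corollary needs no assumption beyond the sign-flip property. So in any sequence of problems with $s\to\infty$ in which the knockoff filter has power tending to one, its derandomized version does too.

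\section{Lists of a common size}\label{sec:size}

The least favorable procedure in Lemma~\ref{lem:instance} returns lists of very different lengths. If all runs return the same number of discoveries, the threshold is lower. The common size may depend on the data, since the following statement concerns a single $\Pi$.

\begin{proposition}\label{prop:size}
\begin{enumerate}
\item[(a)] Suppose that $s\ge1$ and that every list in the support of $\Pi$ has size $k\ge1$. Put $a=c\,(1-\Pi[\FDP_N])$. If $a>1$ and $1-\Pi[\MP_T]>ae^{1-a}$, then $A_c(\Pi)$ contains more than $k/c$ signals.
\item[(b)] Let $0<\pi<\bar c\,e^{1-\bar c}$. For all sufficiently large $s$ and all $m\ge s$, there is a distribution $\Pi$ on subsets of $T=[s]$ of size $\lceil\pi s\rceil$ such that every valid deterministic rule returns the empty list.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{sec:proofs}. For lists with few false discoveries and small levels, the threshold is therefore $ce^{1-c}$ in place of $(2-e^{1-c})/c$. Suppose such lists contain on average a small fraction $\pi$ of the signals. To be sure of retaining any of them, one must in general inflate the level by a factor of about $2/\pi$. With a common size, a factor of about $\log(1/\pi)$ is necessary and sufficient.

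\section{Discussion}

The loss of power under derandomization by e-values cannot be removed by a better general-purpose merging rule. The eBH rule is close to the largest valid rule on every input, and its worst-case power is that of an optimal rule up to a second-order change in the level. Our bounds also support the practice of running the base procedure at a stricter level than the target: without such a margin, no rule has any guarantee.

Two limitations should be kept in mind. First, at a fixed level we determine the minimax miss rate only up to the difference between $\beta$ and $-\log(1-\beta)$, and our lower bounds require many hypotheses. Second, the lower bounds concern rules whose validity rests on the FDR guarantee alone. A rule designed for one procedure, or one with access to the underlying statistics, is not bound by them. The minimax price for rules that need only be valid for the knockoff filter remains to be found.

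\appendix

\section{Related work}\label{sec:related}

\paragraph{Merging by voting.}
Bounds based on Markov's inequality are standard for multi-split p-values \citep{mmb}, stability selection \citep{shah}, knockoffs under per-family error control \citep{rwc}, and confidence sets \citep{gasparin}. \citet{shah} bound exclusions as well as inclusions. The losses in these works cannot increase when hypotheses are removed from a list of rejections. The FDP lacks this property.

\paragraph{Power of merged FDR procedures.}
\citet{gui} gives FDR and power bounds for an adaptive voting rule, with constants that depend on the lists. The multiple data splitting method of \citet{dai} and the FDR Stabilizer (arXiv:2512.17401) are analyzed under additional conditions on the base procedure, and are not claimed to be valid in the sense of Definition~\ref{def:rule}. \citet{papazoglou} prove that eBH aggregation of their mirror statistics asymptotically finds all signals, under a minimum signal strength and the condition $\beta>\alpha/(1-\alpha)$. This is the condition $\pi_c<1$ in Corollary~\ref{cor:threshold}.

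\paragraph{Optimality of eBH.}
The rule $A_c$ and its validity are known \citep{renbarber,banerjee,iwr}. \citet{iwr} also show that every FDR procedure can be written as eBH applied to suitable compound e-values. When each input is itself an e-value, eBH can be uniformly improved \citep{xu,ramdas}, and \citet{sunwang} describe the admissible procedures. Those improvements use a bound on each null expectation separately. A merging rule has only a bound on their sum, which is why Theorem~\ref{thm:largest} leaves so little room. These admissibility results do not compare the power of a merged list with that of a single run.

\section{Deferred proofs}\label{sec:proofs}

\subsection{Proof of Corollary~\ref{cor:knockoffs}}

Let $\bPi$ be the empirical distribution of the $K$ lists. In a run with nonempty $\mathbf R$, the definition of $\mathbf t$ gives $\mathbf e_i\ge m\ind\{i\in\mathbf R\}/(\alpha|\mathbf R|)$. The averaged values are therefore at least $mw_i/\alpha$. Since the output of eBH can only grow when its inputs increase, the derandomized list contains $A_c(\bPi)$.

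Consider one run, and condition on $|\mathbf W_1|,\dots,|\mathbf W_m|$. Order the nonzero null statistics by decreasing magnitude, breaking ties by index. Let $\mathbf V^+_n$ and $\mathbf V^-_n$ count the positive and negative signs among the first $n$, and let $\mathbf Z=\max_{n\ge0}(\mathbf V_n^+-2\mathbf V_n^-)$.

The number $\gamma=(1+\sqrt5)/2$ satisfies $(\gamma+\gamma^{-2})/2=1$. By the sign-flip property, $\gamma^{\mathbf V_n^+-2\mathbf V_n^-}$ is therefore a nonnegative martingale starting at one. Ville's inequality gives $\Pr(\mathbf Z\ge j)\le\gamma^{-j}$. Since $\mathbf Z$ is a nonnegative integer, $\E\,\mathbf Z\le1/(\gamma-1)<2$.

The nulls with $|\mathbf W_i|\ge\mathbf t$ form an initial segment of this ordering. At most $\alpha|\mathbf R|$ of them are negative, so $(|\mathbf R\cap N|-2\alpha|\mathbf R|)_+\le\mathbf Z$. The assumption $c-1>2\beta$ implies $2\alpha<1$. We may thus apply \eqref{eq:general} with the constant function $f=2\alpha$, for which $\E\,\bPi[z]<2$. Taking expectations completes the proof.\qed

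\subsection{Proof of Proposition~\ref{prop:size}}

For (a), we use the notation of the proof of Theorem~\ref{thm:upper} and put $\bar y=\Pi[y]$. Since all lists have size $k$, we have $a=cs\bar y/k$. Let $v=\bar y/a\in(0,1)$, and suppose that $x\le v$. The set $U_R\cap(v,1]$ has measure at least $y(R)-v$. Averaging over $R$ and using \eqref{eq:hyperbola} gives
\[
\frac sk(\bar y-v)\le\int_v^1s\,w_{\lceil su\rceil}\,du\le\frac{\log(1/v)}c.
\]
This says that $a-1\le\log(a/\bar y)$, that is, $\bar y\le ae^{1-a}$, contrary to the assumption. Hence $x>v$, and $A_c$ contains more than $sv=k/c$ signals.

For (b), choose $b>\bar c$ with $\pi<be^{1-b}$, and let $k=\lceil\pi s\rceil$. As $s\to\infty$,
\[
\frac1k\sum_{i=1}^s\Bigl(1\wedge\frac{k}{bi}\Bigr)\longrightarrow\frac{1+\log(b/\pi)}{b}>1.
\]
So for large $s$ there are numbers $0\le q_i\le1\wedge k/(bi)$ with $\sum_{i=1}^s q_i=k$. The vertices of the polytope $\{q\in[0,1]^s\colon\sum_iq_i=k\}$ are the indicators of sets of size $k$. Hence some distribution $\Pi$ on such sets has inclusion probabilities $q_i$. Its weights are $w_i=q_i/k\le(1/k)\wedge1/(bi)$ for $i\le s$, and zero for $i>s$.

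Choose $\eta$ so small that $c_{\eta,\beta+\eta}<b$. For large $s$ the weights satisfy \eqref{eq:spread} with the $\varepsilon$ of Lemma~\ref{lem:silent}. That lemma shows that every valid deterministic rule returns the empty list.\qed

\end{document}
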